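\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\BA}{\mathbb{A}}\newcommand{\BC}{\mathbb{C}}\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}\newcommand{\BR}{\mathbb{R}}\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\CG}{\mathcal{G}}\newcommand{\CX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fl}{\mathfrak{l}}
\newcommand{\msl}{\mathscr{L}}
\newcommand{\ov}{\overline}\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
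\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}
\newcommand{\s}{\medskip\noindent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{On the Birch and Swinnerton-Dyer Formula for CM Elliptic Curves without $p$-adic Heights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and Main Theorems}

Let $E$ be an elliptic curve over $\BQ$, with N\'eron differential $\omega$, real period $\Omega_E$ and Tamagawa numbers $c_\ell$. When $E(\BQ)$ has rank one, $P$ denotes a generator modulo torsion and $\wh h(P)$ its N\'eron--Tate height. We give a new proof of the following theorem of Li, Liu and Tian \cite{LLT}.

\begin{thm}\label{main}
Suppose that $E$ has complex multiplication, and that its reduction at the odd prime $p$ is potentially good and ordinary.
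\begin{enumerate}
\item[(i)] If $\ord_{s=1}L(s,E)=1$, then $E(\BQ)$ has rank one, $\Sha(E/\BQ)$ is finite, and
$$\ord_p|\Sha(E/\BQ)|=\ord_p\left(\frac{L'(1,E)\,|E(\BQ)_{\rm tor}|^2}{\Omega_E\,\wh h(P)\prod_\ell c_\ell}\right).$$
\item[(ii)] If $E(\BQ)$ has rank one and $\Sha(E/\BQ)[p^\infty]$ is finite, then $\ord_{s=1}L(s,E)=1$.
\end{enumerate}
\end{thm}

\s{\em Remark}. The rank and finiteness assertions in (i) are the theorem of Gross--Zagier and Kolyvagin \cite{GZ,Ko}, which we quote. At good primes the rest goes back to Perrin-Riou \cite{PR} and Rubin \cite{Ru1}, and there are proofs without $p$-adic heights in \cite{BSTW} and, for $p\geq5$ under a condition on the conductor, in \cite{Ca}. Stronger forms of (ii) are proved in \cite{BT,BCST,FW}. The full formula for all elliptic curves over $\BQ$ of Selmer corank at most one is announced in \cite{OA}. We use none of these cases of the theorem.

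\medskip

Both assertions are invariant under isogeny, by a theorem of Cassels. So we assume that $E$ has CM by the maximal order $\CO_K$ of an imaginary quadratic field $K$. Then $K$ has class number one and $p$ splits in $K$. Let $\varphi$ be the Hecke character of $E$, and let $\msl(\ov\varphi)$ be the value of Katz's $p$-adic $L$-function at $\ov\varphi$, a character outside the range of interpolation. We compute this one number in two ways. Write $\log$ for the $p$-adic logarithm on $E$ attached to $\omega$, and $a\sim b$ if $a$ is a $p$-adic unit times $b$. Put $\epsilon=1$ if $E$ has good reduction at $p$ and $\epsilon=0$ otherwise.

\begin{thm}\label{two}
Suppose that $E(\BQ)$ has rank one and $\Sha(E/\BQ)[p^\infty]$ is finite. Then
\begin{enumerate}
\item[(a)] $\msl(\ov\varphi)\sim |\Sha(E/\BQ)[p^\infty]|\cdot(p^{-\epsilon}\log P)^2$;
\item[(b)] $\ord_{s=1}L(s,E)=1$ and $\displaystyle\msl(\ov\varphi)\sim\frac{L'(1,E)}{\Omega_E\,\wh h(P)}\cdot(p^{-\epsilon}\log P)^2$.
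\end{enumerate}
\end{thm}

The proof has three steps.
\begin{enumerate}
\item Rubin's main conjecture and global duality give (a).
\item A theta series of $K$ gives a Heegner point in $E(\BQ)\otimes\BC$. By a power series argument on one residue disc, its logarithm is a $p$-adic limit of Maass--Shimura derivatives of the theta series at one CM point.
\item Waldspurger's formula computes the squares of these derivatives, and the complex Gross--Zagier formula computes the height of the point. In the quotient all auxiliary quantities cancel, and (b) remains.
\end{enumerate}

The main conjecture and the complex Gross--Zagier formula are also used in \cite{LLT}. That proof needs in addition Disegni's $p$-adic Rankin--Selberg $L$-function and $p$-adic Gross--Zagier formula \cite{Di}, Schneider's leading term formula for $p$-adic heights, Bertrand's transcendence theorem, a descent from a twist with good reduction, and Stickelberger's theorem. None of these occurs here, and good and bad primes are treated together. The auxiliary non-vanishing $L$-value comes from Rohrlich's theorem instead of a quadratic twist. Since it cancels, along with the Petersson norm, we also avoid the mod $p$ non-vanishing theorems, the comparison of modular and CM periods, and the explicit Gross--Zagier formula used in \cite{Ca}.

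Several ideas are borrowed. For good $p$, formulae like (a) and (b) originate with Rubin \cite{Ru2}. The duality count in (1) follows the pattern of \cite{Ag,JSW}, and the relative cohomology used there is a simple case of \cite{Ne}. The use of a second Hecke character of $K$ is due to Bertolini, Darmon and Prasanna \cite{BDP1}. Castella \cite{Ca} applied it to the BSD formula, and his is the work closest to ours. Fan and Wan \cite{FW} likewise put the ramification at $p$ into the finite order character. Lemmas \ref{limit} and \ref{local} adapt ideas from the $p$-adic Waldspurger formula of \cite{BDP2,CH,LZZ}; we prove the case we need directly. Cancelling toric integrals by dividing two formulae is the device of \cite[\S3]{LLT}.

\s{\bf Notations}. We fix $K\subset\BC$ and an isomorphism $\BC\cong\BC_p$, which we treat as an identification. It determines a prime $\fp$ of $K$, and $p\CO_K=\fp\fp^*$. Let $-D$ be the discriminant of $K$, $\eta$ its quadratic character and $c$ complex conjugation. The Artin map sends uniformizers to arithmetic Frobenius elements.

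A Hecke character $\lambda$ of $K$ has type $(k,j)$ if $\lambda((a))=a^k\ov a^j$ for $a\equiv1$ modulo its conductor. We also view it as the id\`ele class character with value $\lambda(\fq)$ on a uniformizer at almost every $\fq$, and as a $p$-adic Galois character. Put $\lambda^c=\lambda\circ c$. Call $\lambda$ \emph{self-dual} if it has type $(k,1-k)$ and restricts to $\eta|\cdot|^{-1}$ on the id\`eles $\BA^\times$ of $\BQ$; then $\lambda^c=\ov\lambda$. By Deuring, $\varphi$ is self-dual of type $(1,0)$ and $L(s,\varphi)=L(s,E)$. Our $L$-functions have no archimedean factors.

The letter $n$ stands for $0$ or for $m!$ with $m\geq4$, and $\lim$ is the limit in $\BC_p$ as $m\to\infty$. Thus $\lim u^n=1$ for every $p$-adic unit $u$. Let $\nu_n$ be the unramified Hecke character $(a)\mapsto(a/\ov a)^n$. It is trivial on $\BA^\times$ and at every non-split finite place, and it tends to $1$ uniformly as a $p$-adic Galois character.

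\section{Katz's $p$-adic L-function and a Descent Formula}

Let $\Delta_E$ be the minimal discriminant of $E$, and put $\delta=\ord_p(\Delta_E)/12$. Then $p^\delta\omega$ is a N\'eron differential over any large enough $p$-adic field. Write its period lattice as $\Omega\CO_K$. Put $\|\omega\|^2=\int_{E(\BC)}i\omega\wedge\ov\omega$. Let $W=E[\fp^{*\infty}]$, and let $T$ be the $\fp$-adic Tate module of $E$. The Weil pairing makes $T$ the Tate dual of $W$.

\begin{lem}\label{basic}
\begin{enumerate}
\item At a bad place $v\neq\fp^*$, inertia acts on $W$ by a non-trivial character of order prime to $p$. The same holds for $T$ at a bad place $v\neq\fp$.
\item $E(K)[p]=0$ and $p\nmid\prod_\ell c_\ell$. If $p$ is a bad prime, then $0<\delta<1$.
\item $\Omega\sim p^\delta\Omega_E$ and $\|\omega\|^2\sim\Omega_E^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Inertia acts through $\varphi|_{\CO_v^\times}$, whose values lie in $\CO_K^\times$. This group has order prime to $p$, because $p$ is odd and split.

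(2) Being self-dual, $\varphi$ is ramified at the prime dividing $D$. So $E/K$ is bad there, and above every bad prime of $E/\BQ$. By (1), $E(K_v)[p]=0$ at all bad $v\nmid p$. Hence $E(K)[p]=0$, and $p\nmid c_\ell$ for $\ell\neq p$ since bad reduction is additive. Suppose that $p$ is bad. If $p\geq5$, potentially good reduction gives $c_p\leq4$ and $0<\ord_p\Delta_E<12$. If $p=3$, then $\CO_K^\times=\{\pm1\}$, so $E/\BQ_3$ is a quadratic twist of a curve with good reduction. It has type $I_0^*$, so $c_3\mid4$ and $\delta=1/2$.

(3) Let $\Omega_+\sim\Omega_E$ be the least positive real period. The period lattice of $\omega$ is $a^{-1}\Omega_+\CO_K$, with $a\in\CO_K$ not divisible by $p$. It is stable under $c$, so $(a)=(\ov a)$ and $a$ is prime to $p$. Finally $\|\omega\|^2=\sqrt D\,\Omega_+^2/a\ov a$.
\end{proof}

Let $\lambda$ be self-dual of type $(k,1-k)$ and at most tamely ramified at $\fp$. Put
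$$L^*(\lambda)=(k-1)!\left(\frac{2\pi}{\sqrt D}\right)^{k-1}\frac{L(1,\lambda)}{\Omega^{2k-1}}\quad(k\geq1),\qquad
e_n(\lambda)=\begin{cases}(1-\lambda\nu_n(\fp)/p)^2&\text{if $\lambda$ is unramified at $\fp$,}\\ \nu_n(\fp)&\text{otherwise.}\end{cases}$$
We have $e_n(\lambda)\neq0$, since in the first case $\lambda\nu_n(\fp)$ has complex absolute value $\sqrt p$. Let $\mu_\fg$ be Katz's measure on $\Gal(K(\fg p^\infty)/K)$. Define $\msl(\lambda)=\int\lambda\,d\mu_\fg$, where $\fg$ is the prime-to-$p$ conductor of $\lambda$. For self-dual characters the interpolation formula reads as follows.

\begin{thm}[Katz; see {\cite[Theorem II.4.14]{dS}}]\label{katz}
There is a $p$-adic unit $\Omega_p$ such that, whenever $k+n\geq1$,
$$\msl(\lambda\nu_n)=\Omega_p^{2k+2n-1}\,G(\lambda)\,e_n(\lambda)\,L^*(\lambda\nu_n).$$
Here $G(\lambda)$ does not depend on $n$. It is $1$ if $\lambda$ is unramified at $\fp$. Otherwise it is a $p$-adic unit times $p^{k-1}$ times the Gauss sum of a non-trivial character of $\BF_p^\times$.
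\end{thm}

Let $K_\infty=K(E[p^\infty])$. Then $\Gal(K_\infty/K)=\Delta\times\Gamma$, with $p\nmid|\Delta|$ and $\Gamma\cong\BZ_p^2$. Put $\Lambda=\BZ_p[[\Gamma]]$, and let $\CX$ be the Galois group of the maximal abelian pro-$p$ extension of $K_\infty$ unramified outside $\fp$.

\begin{thm}[Rubin {\cite[Theorem 4.1]{Ru1}}, Yager \cite{Ya}; see {\cite[Theorem 3.3.1]{BCG}}]\label{rubin}
Let $\theta$ be a character of $\Delta$ with prime-to-$p$ conductor $\fg$. Then $\CX^\theta$ is a finitely generated torsion $\Lambda$-module. After extension of scalars, its characteristic ideal is generated by the $\theta$-component of $\mu_\fg$.
\end{thm}

Galois acts on $W$ through $\ov\varphi$. So the characteristic power series of the Pontryagin dual $\Hom_\Delta(\CX,W)^\vee$ has constant term $\sim\msl(\ov\varphi)$.

Let $\CG$ be the Galois group of the maximal extension of $K$ unramified outside $p$ and the bad places. For a discrete $p$-primary $\CG$-module $M$, let $\wt H^i(M)$ be the cohomology of $\CG$ relative to $\fp^*$. It is defined by the cone of restriction on cochains, so $\wt H^0=0$ and there is an exact sequence
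\begin{equation}\label{rel}
\cdots\to\wt H^i(M)\to H^i(\CG,M)\to H^i(K_{\fp^*},M)\to\wt H^{i+1}(M)\to\cdots.
\end{equation}

\begin{prop}\label{control}
If $\wt H^1(W)$ is finite, then $\msl(\ov\varphi)\sim|\wt H^1(W)|$.
\end{prop}

\begin{proof}
For a finitely generated $\Lambda$-module $N$, put $Y_i(N)=\wt H^{i+1}(\Hom_{\rm cts}(N,W))^\vee$, and let $Y=Y_0(\Lambda)$. The functor $Y_0$ is right exact, so $Y_0(N)=Y\otimes_\Lambda N$. In particular $Y_\Gamma=\wt H^1(W)^\vee$.

We first compare $Y$ with $\CX$. Let $M=\Hom_{\rm cts}(\Lambda,W)$. By Lemma \ref{basic}(1), $M$ has no local cohomology at the bad places prime to $p$. The decomposition group of $\fp^*$ is open in $\Gamma$, so the completions of $K_\infty$ above $\fp^*$ contain the unramified $\BZ_p$-extension. By Shapiro's lemma, the kernel of $H^1(\CG,M)\to H^1(K_{\fp^*},M)$ is therefore $\Hom_\Delta(\CX,W)$. Openness also shows that $H^0(K_{\fp^*},M)^\vee$ is finitely generated over $\BZ_p$, hence pseudo-null. By \eqref{rel}, $Y$ is a finitely generated torsion module with the same characteristic ideal as $\Hom_\Delta(\CX,W)^\vee$.

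Next take $M=W[p]$ in \eqref{rel}. The map $H^2(\CG,M)\to H^2(K_{\fp^*},M)$ is onto by Poitou--Tate duality, because ramification is also allowed at $\fp$. The global and the local Euler characteristic both equal $1/p$. Hence $\dim Y_1(\BF_p)=\dim Y_0(\BF_p)$. If $\mathfrak m$ is the maximal ideal of $\Lambda$, the exact sequence $Y_1(\BF_p)\to Y\otimes\mathfrak m\to Y$ now gives
$$\dim\Tor_1^\Lambda(Y,\BF_p)\leq\dim Y/\mathfrak mY.$$
So a minimal presentation of $Y$ has no more relations than generators. As $Y$ is torsion, it is the cokernel of a square matrix. The determinant of this matrix generates the characteristic ideal, and its constant term is $\sim|Y_\Gamma|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}(a)]
Complex conjugation exchanges the $\fp$-part and the $\fp^*$-part of $\Sha(E/K)$. As $p$ is odd, each is isomorphic to $\Sha:=\Sha(E/\BQ)[p^\infty]$. In the same way, $E(K)\otimes_{\CO_K}\CO_\fp$ and $E(K)\otimes_{\CO_K}\CO_{\fp^*}$ are both freely generated by $P$.

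The $p$-adic completion of $E(K_\fp)=E(\BQ_p)$ is the product of its $\fp$-part $Z$, which has rank one, and its $\fp^*$-part $Z'=H^0(K_\fp,W)$, which is finite. Put $a=|Z_{\rm tor}|$ and $b=[Z:\BZ_pP]$. By conjugation the same description holds at $\fp^*$ with the two primes exchanged. Thus the Kummer image in $H^1(K_v,W)$ is $0$ for $v=\fp$ and is $\BQ_p/\BZ_p$ for $v=\fp^*$, and $|H^0(K_{\fp^*},W)|=a$. At the bad places prime to $p$, neither $W$ nor $T$ has any cohomology.

Let $R\subset H^1(\CG,W)$ consist of the classes trivial at $\fp^*$, and $R_0\subset R$ of those also trivial at $\fp$. Since $H^0(\CG,W)=0$, we get $|\wt H^1(W)|=a|R|$ from \eqref{rel}.

The group $R_0$ is the kernel of the map from the Selmer group $\Sel(K,W)$ to the Kummer image at $\fp^*$. The subgroup $P\otimes\BQ_p/\BZ_p$ has index $|\Sha|$, and it maps onto that image with kernel of order $b/a$. So $|R_0|=|\Sha|\,b/a$.

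This surjectivity and global reciprocity show that every class in $H^1(\CG,T)$ is orthogonal to the Kummer image at $\fp^*$. The same is trivially true at $\fp$. By local duality $H^1(\CG,T)$ is therefore the compact Selmer group, which is $\BZ_pP$, and $H^1(K_\fp,T)=Z$. By Poitou--Tate duality, $R/R_0$ is dual to the cokernel of $H^1(\CG,T)\to H^1(K_\fp,T)$, which has order $b$. Altogether
$$|\wt H^1(W)|=|\Sha|\,b^2.$$

Finally, $\log$ maps the kernel of reduction in $E(\BQ_p)$ isomorphically onto $p\BZ_p$. Hence
$$b\,|Z'|\sim c_p\,|\wt E^{\rm ns}(\BF_p)|\,p^{-1}\log P.$$
If $p$ is good, reduction identifies $Z'$ with $\wt E(\BF_p)[p^\infty]$. If $p$ is bad, then $|\wt E^{\rm ns}(\BF_p)|=p$, while $Z'=0$ and $c_p\sim1$ by Lemma \ref{basic}. In both cases $b\sim p^{-\epsilon}\log P$, and Proposition \ref{control} gives (a).
\end{proof}

\section{Waldspurger and Gross--Zagier Formulae}

From now on we assume the hypotheses of Theorem \ref{two}. By part (a), $\msl(\ov\varphi)\neq0$.

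\begin{lem}\label{aux}
We have $L(1,E)=0$. There is a Hecke character $\psi$ of type $(1,0)$, ramified only at one split prime $\fl\nmid p$, such that $\varphi'=\ov\varphi\psi/\psi^c$ satisfies $L(1,\varphi')\neq0$.
\end{lem}

\begin{proof}
Fix a split prime $\fl\nmid6p$. Since $\CO_K^\times$ injects into $(\CO_K/\fl)^\times$, there are characters $\psi$ of type $(1,0)$ whose conductor is an arbitrarily large power of $\fl$. Each gives a self-dual $\varphi'$ of type $(1,0)$.

Compute the root number $w$ of a self-dual character of type $(k,1-k)$ with an additive character of $\BA_K/(K+\BA)$. The factors at two conjugate split places cancel. The archimedean factor is, up to a fixed sign, the sign of $2k-1$. The characters $\ov\varphi$, $\ov\varphi\nu_n$ and $\varphi'$ agree at all non-split finite places. So $w(\varphi')=w(\ov\varphi\nu_n)=-w(\ov\varphi)$ for $n>0$. For large $n$ we have $\msl(\ov\varphi\nu_n)\neq0$, and hence $L(1,\ov\varphi\nu_n)\neq0$. Thus $w(\varphi')=1$ and $w(E)=-1$.

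Rohrlich's theorem \cite{Ro} says that, among the twists of $\varphi$ with root number $1$ by finite order anticyclotomic characters unramified outside a fixed finite set, all but finitely many have non-zero central value. The $\varphi'$ are infinitely many such twists.
\end{proof}

Fix this $\psi$. Let $\Pi$ be the unitary cuspidal representation of $\GL_2(\BA)$ with $L(s-\frac12,\Pi)=L(s,\psi)$. Put $\chi=\varphi/\psi$, a character of finite order, and $\chi_n=\chi/\nu_n$. The central character $\omega_\Pi$ is the inverse of $\chi_n|_{\BA^\times}$. Since $(\psi\chi_n)^c=\ov\varphi\nu_n$ and $(\psi^c\chi_n)^c=\varphi'\nu_n$, the Rankin--Selberg $L$-function factors as
\begin{equation}\label{factor}
L(s-\tfrac12,\Pi,\chi_n)=L(s,\ov\varphi\nu_n)\,L(s,\varphi'\nu_n).
\end{equation}

Let $X=\varprojlim X_U$ be the tower of compact modular curves over $\BQ$, with Jacobians $J_U$. For $z\in\BC\setminus\BR$ and $g\in\GL_2(\BA_f)$, the point $[z,g]$ is the curve $\BC/(\BZ z+\BZ)$ up to isogeny, with the basis $g^{-1}\binom z1$ of its rational Tate module. Let $V$ be the space of holomorphic differentials on $X$ belonging to $\Pi$. Under right translation it is the finite part of $\Pi$.

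Write $\CO_K=\BZ\tau+\BZ$ with $\mathrm{Im}\,\tau=\sqrt D/2$. Embed $K$ in $M_2(\BQ)$ so that the matrix of $t$ multiplies $\binom\tau1$ by $t$, and put $x=[\tau,1]$. By the theory of complex multiplication, the Artin symbol of $t\in\wh K^\times$ sends $x$ to $xt$. All these points lie in the union of components $X^+$ where $\eta\circ\det:[z,g]\mapsto\mathrm{sgn}(\mathrm{Im}\,z)\,\eta(\det g)$ equals $1$. At $p$ we replace the basis $\tau,1$ of $\CO_K\otimes\BZ_p$ by the two idempotents, so that $t\in K_p^\times$ has matrix $\diag(t_{\fp^*},t_\fp)$.

Let $V^\chi$ be the space of $F\in V$ with $\Pi(t)F=\chi(t)^{-1}F$ for all $t\in\wh\CO_K^\times$. In the Kirillov model of $\Pi_p$, for an additive character of conductor $\BZ_p$, let
$$\xi=\chi_{\fp^*}^{-1}\cdot1_{\BZ_p^\times}.$$
Call $F\in V^\chi$ \emph{admissible} if it has the form $\xi\otimes F^{(p)}$.

The map $f\otimes a\mapsto af^*\omega$ embeds $H=\varinjlim\Hom_{\ov\BQ}(J_U,E)\otimes_{\CO_K}\BC$ in the space of differentials, because $r$ homomorphisms independent over $K$ define a surjection $J_U\to E^r$. By Shimura \cite[Theorem 1]{Sh}, the abelian variety attached to $\Pi$ is isogenous over $\ov\BQ$ to a power of $E$. Hence $V\subset H$. So for $F\in V$ we can define
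$$P(F)=F(x-\text{cusp})\in E(\ov\BQ)\otimes_{\CO_K}\BC.$$
By the Manin--Drinfeld theorem, any cusp on the component of $x$ gives the same value. We extend $\log$ linearly to this space.

\begin{lem}\label{rational}
If $F\in V^\chi$, then $P(F)=P\otimes a(F)$ for some $a(F)\in\BC$.
\end{lem}

\begin{proof}
The group $\Gal(\ov\BQ/K)$ acts linearly on $H$ and commutes with $\GL_2(\BA_f)$. By multiplicity one it acts on $V$ by a character $\theta$ of finite order. Let $\fq$ be a prime of degree one outside a suitable finite set. Frobenius on $E$ modulo $\fq$ is $\varphi(\fq)$, so on reducing homomorphisms we get $\theta(\fq)\,F\circ\mathrm{Frob}=\varphi(\fq)F$. By the Eichler--Shimura relation, the eigenvalue $\varphi(\fq)/\theta(\fq)$ is $\psi(\fq)$ or $\psi(\ov\fq)$. It generates $\fq$, so it is $\psi(\fq)$. Thus $\theta=\chi$.

As $K$ has class number one, any $\sigma\in\Gal(\ov\BQ/K)$ acts on $K^{\rm ab}$ as some $t\in\wh\CO_K^\times$. Then $\sigma P(F)=\chi(t)P(\Pi(t)F)=P(F)$. So $P(F)$ lies in $E(K)\otimes_{\CO_K}\BC$, which is spanned by $P$.
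\end{proof}

Write $F=2\pi i f(z)\,dz$ at the points $[z,1]$ with $y=\mathrm{Im}\,z>0$. Let $\partial$ be the Maass--Shimura operator, equal to $\frac1{2\pi i}\frac\partial{\partial z}-\frac k{4\pi y}$ in weight $k$. For $n>0$ put $d_n(F)=(\partial^{n-1}f)(\tau)$.

\begin{lem}\label{limit}
If $F$ is admissible, then $\lim\,(2\pi/\Omega)^{2n}d_n(F)=\log P(F)$.
\end{lem}

\begin{proof}
Put $u(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. Since $\xi$ is supported on $\BZ_p^\times$, it is fixed by $u(\BZ_p)$, and
\begin{equation}\label{trace}
\sum_{b=0}^{p-1}\Pi(u(b/p))F=0.
\end{equation}
We may thus take a level $U$ whose $p$-part consists of the matrices that are upper unipotent modulo $p^r$, and whose prime-to-$p$ part is small. Over the integers of a large $p$-adic field, the component of $x$ has a smooth model on which the level structure at $p$ is an embedding of $\mu_{p^r}$. The point $x$ is integral on this model, since its second basis vector at $p$ comes from the formal group.

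The residue disc of $x$ has a Serre--Tate coordinate $q$, with $|q-1|<1$; write $x(q)$ for its points. We recall three standard facts (\cite{Ka2}, \cite[Theorems 2.4.5 and 2.6.7]{Ka1}; see also \cite[\S3]{CH}).
\begin{itemize}
\item $x=x(1)$, since the $p$-divisible group of $x$ is split.
\item Lift $x(q)$ to $X$ using the trivializations of its formal and \'etale parts. Its translates by the $u(b/p)$ then lie over the points $x(\zeta q)$ with $\zeta^p=1$.
\item The operator $\vartheta=q\,d/dq$ agrees with $\partial$ at the CM point. That is, if $F=\phi(q)\,dq/q$ on the disc, then $(\vartheta^{n-1}\phi)(1)=u_0^n(2\pi i/\Omega)^{2n}d_n(F)$ for a fixed $p$-adic unit $u_0$.
\end{itemize}

Put $\Phi(q)=\log F(x(q)-\text{cusp})$. Now $F$ is a linear combination of morphisms to $E$. By the N\'eron mapping property these extend to morphisms from the smooth model to a good model of $E$, and so each sends our disc into one residue disc. Hence $\Phi$ is a power series in $q-1$ converging on the disc, and $\phi=\vartheta\Phi$ has bounded coefficients. Thus $\phi(q)=\int_{\BZ_p}q^a\,d\mu(a)$ for a bounded measure $\mu$.

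By \eqref{trace}, $\sum_{\zeta^p=1}\Phi(\zeta q)=0$. The same relation follows for $\phi$, and it says that $\mu$ is supported on $\BZ_p^\times$. The series $\Phi(q)-\int a^{-1}q^a\,d\mu$ is constant and satisfies the relation too, so it is zero. Therefore
\[\lim\,(\vartheta^{n-1}\phi)(1)=\lim\int_{\BZ_p^\times}a^{n-1}d\mu=\int_{\BZ_p^\times}a^{-1}d\mu=\Phi(1)=\log P(F).\qedhere\]
\end{proof}

We now state the two complex formulae. Let $\vol(X_U)$ be the volume for $dx\,dy/2\pi y^2$. Give $V$ the inner product $(F,F')=\vol(X_U)^{-1}\int_{X_U(\BC)}iF\wedge\ov{F'}$, and factor it into local ones. With the Haar measures of \cite{YZZ}, define a sesquilinear form on $V$ by
$$\alpha_n(F,F')=\prod_{v<\infty}\frac{L(1,\eta_v)L(1,\Pi_v,\mathrm{ad})}{\zeta_v(2)L(\frac12,\Pi_v,\chi_{n,v})}\int_{K_v^\times/\BQ_v^\times}(\Pi_v(t)F_v,F'_v)_v\,\chi_n(t)\,dt.$$
Let $A/\BQ$ be the simple abelian variety attached to $\Pi$. Embed $M=\End^0(A)$ in $\BC$ so that $\Hom^0(J_U,A)\otimes_M\BC\cong V^U$. The dual space is $\Hom^0(J_U,A^\vee)\otimes_M\BC$, under the pairing $\vol(X_U)^{-1}f_1\circ f_2^\vee$. Let $x_\chi\in J_U(\ov\BQ)\otimes\BC$ be the average of $\chi(t)(xt-\text{cusp})$ over $\wh\CO_K^\times$.

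\begin{thm}[See \cite{Wa} and {\cite[Theorems 1.2 and 1.4]{YZZ}}]\label{wyzz}
There is a constant $C\neq0$, depending only on $\Pi$ and $K$, with the following properties.
\begin{enumerate}
\item Let $n>0$. Let $\phi,\phi'\in\Pi$ be the images of $F,F'\in V$ under an equivariant map to the vectors of weight $2n$, with Petersson product $\kappa\cdot(F,F')$ for the Tamagawa measure. If $I(\phi)$ is the average of $\phi\chi_n$ over $K^\times\BA^\times\backslash\BA_K^\times$, then
$$I(\phi)\ov{I(\phi')}=\tfrac12\,C\kappa\,L(\tfrac12,\Pi,\chi_n)\,\alpha_n(F,F').$$
\item If $f_1$ corresponds to $F$ and $f_2$ to the linear form $(\,\cdot\,,F')$, the $M$-bilinear N\'eron--Tate pairing satisfies
$$\langle f_1(x_\chi),f_2(x_{\chi^{-1}})\rangle_M=C\,L'(\tfrac12,\Pi,\chi)\,\alpha_0(F,F').$$
\end{enumerate}
\end{thm}

In \cite{YZZ} the $L$-functions are complete, the constants are $\frac18$ and $\frac14$ of $\zeta(2)/L(1,\eta)^2L(1,\Pi,\mathrm{ad})$, and $\alpha_n$ has an archimedean factor. In both formulae the archimedean integral is the volume of $\BC^\times/\BR^\times$, and its normalizing factor cancels the gamma factor of $L(s,\Pi,\chi_n)$. This is why one constant $C$ serves throughout. The Hodge class used there as base point is supported on the cusps. Other normalizations of heights change (2) by a power of $2$, which does not matter to us.

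\begin{prop}\label{formulae}
Let $F,F'\in V^\chi$. For $n>0$,
\begin{equation}\label{W}
\left(\frac{2\pi}\Omega\right)^{4n}d_n(F)\ov{d_n(F')}=\frac{2C}{\sqrt D}\,L^*(\ov\varphi\nu_n)\,L^*(\varphi'\nu_n)\,\alpha_n(F,F').
\end{equation}
If $F$ is supported on $X^+$, then
\begin{equation}\label{GZ}
\|\omega\|^2\,a(F)\ov{a(F')}\,\wh h(P)\sim C\,L'(1,E)\,L(1,\varphi')\,\alpha_0(F,F').
\end{equation}
\end{prop}

\begin{proof}
Take for $\phi$ the automorphic form attached to $y^n\partial^{n-1}f$. The function $\phi\chi_n$ is constant on $\BA_K^\times=K^\times\BC^\times\wh\CO_K^\times$, so $I(\phi)=(\sqrt D/2)^nd_n(F)$. In weight two $\kappa=1/8\pi^3$, since the Tamagawa volume is $2$. Applying $\partial^{n-1}$ multiplies Petersson products by $n!(n-1)!/(4\pi)^{2n-2}$. Thus
$$d_n(F)\ov{d_n(F')}=\frac{C\,n!\,(n-1)!}{\pi(2\pi\sqrt D)^{2n}}\,L(\tfrac12,\Pi,\chi_n)\,\alpha_n(F,F').$$
By \eqref{factor} this is \eqref{W}, as $\ov\varphi\nu_n$ and $\varphi'\nu_n$ have types $(n,1-n)$ and $(n+1,-n)$.

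For \eqref{GZ}, extend N\'eron--Tate pairings to Hermitian forms $\langle\ ,\ \rangle$. The left side of Theorem \ref{wyzz}(2) is $\langle hx_\chi,x_\chi\rangle$, where $h=f_2^\vee f_1\in\End_\BQ(J_U)\otimes\BC$. On $H^{1,0}(X_U)$, the pull-back $h^*$ is the operator
\begin{equation}\label{op}
\textstyle\beta\longmapsto\big(\int_{X_U(\BC)}i\beta\wedge\ov{F'}\big)\,F.
\end{equation}
Complex conjugation of $X_U(\BC)$ commutes with $h^*$, exchanges $H^{1,0}$ with $H^{0,1}$, and exchanges $X^+$ with its complement. So $h^*H^{0,1}$ is supported outside $X^+$. If $e^+$ is the idempotent of $J_U$ cutting out $X^+$, then $(he^+)^*$ is \eqref{op} on $H^{1,0}$ and zero on $H^{0,1}$.

Regard $-\otimes_{\CO_K}\BC$ as a direct summand of $-\otimes_\BZ\BC$. Then $F$ and $F'$ become elements of $\Hom(J_U,E)\otimes_\BZ\BC$ which pull $\ov\omega$ back to zero. Let $F'^{\,\rm ad}$ be the adjoint of $F'$, obtained by dualizing homomorphisms and conjugating coefficients. The element $\|\omega\|^2F'^{\,\rm ad}\circ F$ also acts by \eqref{op} on $H^{1,0}$ and by zero on $H^{0,1}$. It therefore equals $he^+$, since $\End(J_U)\otimes\BC$ acts faithfully on $H^1$. As $e^+x_\chi=x_\chi$ and $F(x_\chi)=P(F)$, we obtain
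$$\langle hx_\chi,x_\chi\rangle=\|\omega\|^2\langle P(F),P(F')\rangle.$$
The projection of $P$ to our summand has height $\wh h(P)/2$. Finally $L'(\frac12,\Pi,\chi)=L'(1,E)L(1,\varphi')$, by \eqref{factor} and Lemma \ref{aux}.
\end{proof}

Complex conjugation is not $p$-adically continuous, so we choose $F'$ to remove it from these formulae. Let $\rho=\left(\begin{smallmatrix}-1&\tau+\ov\tau\\0&1\end{smallmatrix}\right)$ be the matrix of $c$ on $\CO_K$. The antiholomorphic involution $j:[z,g]\mapsto[\ov z,g\rho]$ of $X$ fixes $x$. Put
$$F^\dagger=(\omega_\Pi\circ\det)\cdot\ov{j^*F}.$$
Since $\ov\Pi\otimes\omega_\Pi=\Pi$, this is an antilinear bijection of $V$. It satisfies
\begin{equation}\label{dagger}
(\Pi(g)F)^\dagger=\omega_\Pi(\det g)^{-1}\,\Pi(\rho g\rho)F^\dagger.
\end{equation}
As $\rho t\rho=\ov t$ and $\omega_\Pi(t\ov t)^{-1}=\chi(t\ov t)$, it preserves $V^\chi$.

\begin{lem}\label{local}
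\begin{enumerate}
\item For $F\in V^\chi$ we have $d_n(F^\dagger)=\ov{d_n(F)}$ and $a(F^\dagger)=\ov{a(F)}$.
\item For admissible $F$, put $\beta_n(F)=\alpha_n(F,F^\dagger)/e_n(\ov\varphi)e_n(\varphi')$. Then $\lim\beta_n(F)=\beta_0(F)$.
\item There is an admissible $F$ with $\beta_0(F)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $j[z,1]=[\tau+\ov\tau-\ov z,1]$. So $\dagger$ replaces $f(z)$ by $\ov{f(\tau+\ov\tau-\ov z)}$, an operation that commutes with $\partial$. This gives the first identity. If $F=\sum f_i\otimes a_i$ on the component of $x$, then $F^\dagger=\sum(c\circ f_i\circ j)\otimes\ov{a_i}$ there, because $\omega$ is real. So $P(F^\dagger)$ is the image of $P(F)$ under $c\otimes c$, and $c$ fixes $P$.

(2) By \eqref{dagger}, $(F,F'^\dagger)=B(F,\Pi(\rho)F')$ for a bilinear form $B$ that transforms by $\omega_\Pi\circ\det$. On a Kirillov model such a form is a multiple of $\int\xi_1(a)\xi_2(-a)\omega_\Pi^{-1}(a)\,d^\times a$ \cite[\S2]{JL}. All the integrals here converge absolutely, as $\Pi$ is tempered.

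At $p$ we have $\rho=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Put $\lambda=\chi_{n,\fp^*}$. Up to a factor independent of $n$, the toric integral at $p$ is
$$\int\xi(a)\lambda(a)\,d^\times a\cdot\int(\Pi_p(\rho)\xi)(-a)\,(\omega_\Pi\lambda)^{-1}(a)\,d^\times a.$$
The first integral is $\vol(\BZ_p^\times)$. By the local functional equation, the second is a constant times $\gamma(\frac12,\Pi_p\otimes\lambda)$. After division by $L(\frac12,\Pi_p,\chi_{n,p})=L(\frac12,\Pi_p\otimes\lambda)L(\frac12,(\Pi_p\otimes\lambda)^\vee)$, we get a constant times
$$\varepsilon(\tfrac12,\Pi_p\otimes\lambda)\,L(\tfrac12,\Pi_p\otimes\lambda)^{-2}.$$
Now $\Pi_p\otimes\lambda$ is induced from the unitary parts of $(\ov\varphi\nu_n)_\fp$ and $(\varphi'\nu_n)_\fp$, which are at most tamely ramified. So this is a constant times $e_n(\ov\varphi)e_n(\varphi')$.

At any other split place the same computation gives a product of two zeta integrals divided by their $L$-factors. This is a fixed Laurent polynomial in $\nu_n(\fq)$, where $\fq$ lies above the place. The non-split factors do not depend on $n$, and the factors outside a fixed finite set are $1$. Since $\lim\nu_n(\fq)=1$ for $\fq\nmid p$, (2) follows.

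(3) At a non-split finite place $\psi$ is unramified, so $\Pi_v$ is a principal series. By the local theory of toric periods (\cite{Wa}, \cite[Chapter 1]{YZZ}), there is thus at every finite $v$ a non-zero linear form $l_v$ on $\Pi_v$, unique up to scalars, which transforms by $\chi^{-1}$ under $K_v^\times$. Moreover $\alpha_0(F,F')$ is a non-zero multiple of $l(F)\ov{l(F')}$, where $l=\otimes l_v$. By \eqref{dagger} and uniqueness, $F\mapsto\ov{l(F^\dagger)}$ is a non-zero multiple of $l$. So we only need $l(F)\neq0$. The form $l_p$ is integration against $\chi_{\fp^*}$, so $l_p(\xi)\neq0$. Choose $\xi\otimes F^{(p)}$ outside the kernel of $l$, and average it against $\chi$ over $\wh\CO_K^\times$.
\end{proof}

\section{Proof of Main Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{two}(b)]
By Theorem \ref{katz} and the continuity of $\msl$,
$$\lim e_n(\ov\varphi)L^*(\ov\varphi\nu_n)=\frac{\Omega_p\,\msl(\ov\varphi)}{G(\ov\varphi)},\qquad
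\lim e_n(\varphi')L^*(\varphi'\nu_n)=\frac{e_0(\varphi')L(1,\varphi')}\Omega.$$
Let $F$ be admissible. Take $F'=F^\dagger$ in \eqref{W} and pass to the limit. Lemmas \ref{rational}, \ref{limit} and \ref{local} give
\begin{equation}\label{A}
a(F)^2(\log P)^2\sim C\,\beta_0(F)\,e_0(\varphi')L(1,\varphi')\cdot\frac{\msl(\ov\varphi)}{G(\ov\varphi)\,\Omega}.
\end{equation}
Choose $F$ with $\beta_0(F)\neq0$. The right side is then non-zero, so $a(F)\neq0$.

Multiplication by $\eta\circ\det$ preserves $V$, because $\Pi\otimes\eta=\Pi$. It commutes with $\wh K^\times$ and with $\GL_2(\BQ_p)$. Hence $\frac12(1+\eta\circ\det)F$ is admissible, is supported on $X^+$, and has the same value of $a$. We replace $F$ by it; formula \eqref{A} still applies. Now \eqref{GZ} with $F'=F^\dagger$ gives
\begin{equation}\label{B}
a(F)^2\,\wh h(P)\sim C\,\beta_0(F)\,e_0(\varphi')L(1,\varphi')\cdot\frac{e_0(\ov\varphi)L'(1,E)}{\|\omega\|^2}.
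\end{equation}
The left side is non-zero, so $L'(1,E)\neq0$. With Lemma \ref{aux}, this shows that $\ord_{s=1}L(s,E)=1$.

Dividing \eqref{A} by \eqref{B} and using Lemma \ref{basic}(3), we get
\begin{equation}\label{C}
\msl(\ov\varphi)\sim p^\delta G(\ov\varphi)\,e_0(\ov\varphi)\cdot\frac{L'(1,E)}{\Omega_E\,\wh h(P)}\cdot(\log P)^2.
\end{equation}
If $p$ is good, then $\delta=0$ and $G(\ov\varphi)=1$. Also $e_0(\ov\varphi)\sim p^{-2}$, since $\ov\varphi(\fp)$ generates $\fp^*$. This is (b).

If $p$ is bad, then $e_0(\ov\varphi)=1$. A Gauss sum for $\BF_p$ is an algebraic integer dividing $p$, so $-1\leq\ord_pG(\ov\varphi)\leq0$. As $0<\delta<1$, it follows that
$$-1<\ord_p\big(p^\delta G(\ov\varphi)\big)<1.$$
Every other term of \eqref{C} has integral valuation. Indeed, this holds for $\msl(\ov\varphi)$ by part (a), we have $\log P\in\BQ_p$, and $L'(1,E)/\Omega_E\wh h(P)$ is rational by \cite[Theorem I.7.3]{GZ}. Hence $p^\delta G(\ov\varphi)$ is a unit, and (b) follows.
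\end{proof}

Theorem \ref{main}(ii) is the first assertion of Theorem \ref{two}(b). In case (i), the theorem of Gross--Zagier and Kolyvagin shows that $E(\BQ)$ has rank one and $\Sha(E/\BQ)$ is finite. The two parts of Theorem \ref{two} then give
$$|\Sha(E/\BQ)|\sim\frac{L'(1,E)}{\Omega_E\,\wh h(P)}.$$
By Lemma \ref{basic}(2), $|E(\BQ)_{\rm tor}|$ and $\prod_\ell c_\ell$ are prime to $p$. This proves Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{Ag} A. Agboola, \emph{On Rubin's variant of the $p$-adic Birch and Swinnerton-Dyer conjecture}, Compos. Math. 143 (2007).

\bibitem{BDP1} M. Bertolini, H. Darmon and K. Prasanna, \emph{$p$-adic Rankin $L$-series and rational points on CM elliptic curves}, Pacific J. Math. 260 (2012).

\bibitem{BDP2} M. Bertolini, H. Darmon and K. Prasanna, \emph{Generalized Heegner cycles and $p$-adic Rankin $L$-series}, Duke Math. J. 162 (2013).

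\bibitem{BCG} F. Bleher, T. Chinburg, R. Greenberg, M. Kakde, G. Pappas, R. Sharifi and M. Taylor, \emph{Higher Chern classes in Iwasawa theory}, Amer. J. Math. 142 (2020).

\bibitem{BCST} A. Burungale, F. Castella, C. Skinner and Y. Tian, \emph{$p^\infty$-Selmer groups and rational points on CM elliptic curves}, Ann. Math. Qu\'ebec 46 (2022).

\bibitem{BSTW} A. Burungale, C. Skinner, Y. Tian and X. Wan, \emph{Zeta elements for elliptic curves and applications}, arXiv:2409.01350.

\bibitem{BT} A. Burungale and Y. Tian, \emph{$p$-converse to a theorem of Gross--Zagier, Kolyvagin and Rubin}, Invent. Math. 220 (2020).

\bibitem{Ca} F. Castella, \emph{Tamagawa number conjecture for CM modular forms and Rankin--Selberg convolutions}, arXiv:2407.11891.

\bibitem{CH} F. Castella and M.-L. Hsieh, \emph{Heegner cycles and $p$-adic $L$-functions}, Math. Ann. 370 (2018).

\bibitem{dS} E. de Shalit, \emph{Iwasawa theory of elliptic curves with complex multiplication}, Academic Press, 1987.

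\bibitem{Di} D. Disegni, \emph{The $p$-adic Gross--Zagier formula on Shimura curves}, Compos. Math. 153 (2017).

\bibitem{FW} Y. Fan and X. Wan, \emph{$p$-adic Waldspurger formula for non-split primes and converse of Gross--Zagier and Kolyvagin theorem}, arXiv:2304.09806.

\bibitem{GZ} B. Gross and D. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. 84 (1986).

\bibitem{JL} H. Jacquet and R. Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem{JSW} D. Jetchev, C. Skinner and X. Wan, \emph{The Birch and Swinnerton-Dyer formula for elliptic curves of analytic rank one}, Camb. J. Math. 5 (2017).

\bibitem{Ka1} N. Katz, \emph{$p$-adic $L$-functions for CM fields}, Invent. Math. 49 (1978).

\bibitem{Ka2} N. Katz, \emph{Serre--Tate local moduli}, in Surfaces alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981.

\bibitem{Ko} V. Kolyvagin, \emph{Euler systems}, in The Grothendieck Festschrift II, Birkh\"auser, 1990.

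\bibitem{LLT} Y. Li, Y. Liu and Y. Tian, \emph{On the Birch and Swinnerton-Dyer conjecture for CM elliptic curves over $\BQ$}, arXiv:1605.01481.

\bibitem{LZZ} Y. Liu, S. Zhang and W. Zhang, \emph{A $p$-adic Waldspurger formula}, Duke Math. J. 167 (2018).

\bibitem{Ne} J. Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque 310 (2006).

\bibitem{OA} OpenAI, \emph{Exact Birch--Swinnerton-Dyer formula from low Selmer corank}, preprint, October 2026, github.com/openai/math.

\bibitem{PR} B. Perrin-Riou, \emph{Points de Heegner et d\'eriv\'ees de fonctions $L$ $p$-adiques}, Invent. Math. 89 (1987).

\bibitem{Ro} D. Rohrlich, \emph{On $L$-functions of elliptic curves and anticyclotomic towers}, Invent. Math. 75 (1984).

\bibitem{Ru1} K. Rubin, \emph{The ``main conjectures'' of Iwasawa theory for imaginary quadratic fields}, Invent. Math. 103 (1991).

\bibitem{Ru2} K. Rubin, \emph{$p$-adic $L$-functions and rational points on elliptic curves with complex multiplication}, Invent. Math. 107 (1992).

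\bibitem{Sh} G. Shimura, \emph{On elliptic curves with complex multiplication as factors of the Jacobians of modular function fields}, Nagoya Math. J. 43 (1971).

\bibitem{Wa} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compos. Math. 54 (1985).

\bibitem{Ya} R. Yager, \emph{On two variable $p$-adic $L$-functions}, Ann. of Math. 115 (1982).

\bibitem{YZZ} X. Yuan, S. Zhang and W. Zhang, \emph{The Gross--Zagier formula on Shimura curves}, Ann. of Math. Studies 184, Princeton, 2013.

\end{thebibliography}

\end{document}
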